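\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage,color,enumitem,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\tdef}[1]{\textcolor{blue}{\emph{#1}}}
\newcommand{\horiz}{\begin{center}\rule{0.3\textwidth}{0.5pt}\end{center}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\Bet}{\operatorname{Beta}}
\newcommand{\terms}{\mathcal{T}}
\newcommand{\la}{\mathtt{a}}
\newcommand{\lw}{\mathtt{w}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}

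\title{The normalization time of random linear $\lambda$-terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Through their connection with combinatorial maps, much has been learned about the number and the shape of linear $\lambda$-terms, but little about the computation that a typical one performs. We prove that the number of $\beta$-reductions needed to normalize a uniformly random closed linear $\lambda$-term with $n$ variables is asymptotically Gaussian, with mean $cn+O(\log^3 n)$ and variance asymptotic to $(\frac12-c)^2n$, where $c=\frac38-\frac{3\sqrt2}{16}\log(1+\sqrt2)=0.14129\ldots$ This refutes a conjecture of Zeilberger, which predicted the constant $1/7$. The best previous result was the lower bound $11/80$. Our method also handles duplication and erasure. When every abstraction binds exactly $d\ge2$ occurrences, almost all terms are strongly normalizing, again in a Gaussian number of steps. In contrast, a random affine term collapses in about $n^{1/3}$ steps to a normal form of size about $n^{2/3}$, and we give the joint limit law.
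\end{abstract}

\horiz

Several families of $\lambda$-terms are combinatorial maps in disguise. Closed linear terms correspond to rooted cubic maps \cite{BGJ,Zei}, the planar normal ones to planar maps \cite{ZG}, and Fang \cite{Fang} showed that those which are moreover 3-connected correspond to bipartite planar maps. One purpose of such bijections is to understand large random terms. Limit laws are now known for the number of initial abstractions in Fang's family \cite{Fang}, and for the number of closed sub-terms \cite{BSZ} and the depth of leaves \cite{Bod-depth} in general linear terms. Normal linear terms have recently been counted asymptotically \cite{Bod-normal}.

All these results concern syntax. But a $\lambda$-term is a program, and the first thing to ask about a random program is how long it runs. For linear terms the question is unambiguous, as all reduction sequences from a term $t$ to its normal form have the same length $R(t)$. It is not a matter of counting a fixed pattern, since reductions create new redexes at arbitrary distance, and comparing the normal forms of two linear terms is complete for polynomial time \cite{Mai}.

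Let $R_n$ be the value of $R$ on a uniformly random closed linear term with $n$ variables. Bodini, Gittenberger, Singh, Wallner and Zeilberger \cite{Singh} counted redexes, and patterns that create a redex in one step, and obtained $\E R_n\ge(\frac{11}{80}-o(1))n$. They also reported the following conjecture. (They measure size by the number $s=3n-1$ of nodes, so that the bound and the conjecture read $11s/240$ and $s/21$.)

\begin{conj}[Zeilberger, see \cite{Singh}] \label{conj}
  We have $\E R_n\sim n/7$.
\end{conj}

Our main result gives the asymptotic law of $R_n$. It shows that Conjecture~\ref{conj} is false, though only by about one percent: the mean is asymptotic to $s/21.23\ldots$

\begin{thm} \label{thm:linear}
  Let
  \[
    c=\frac38-\frac{3\sqrt2}{16}\log(1+\sqrt2)=0.14129\ldots
  \]
  Then $\E R_n=cn+O(\log^3n)$, $\Var R_n\sim(\frac12-c)^2n$, and
  \[
    \frac{R_n-cn}{(\frac12-c)\sqrt n}\longrightarrow\mathcal N(0,1)\quad\text{in distribution.}
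  \]
\end{thm}

We deduce that the same constant governs 2-connected and 3-connected linear terms (Corollary~\ref{coro:conn}). The proof also shows that $O(\log^3n)$ rounds of parallel reduction suffice on average (Corollary~\ref{coro:parallel}).

Linearity forbids both duplication and erasure, and we can lift either restriction. A \tdef{$d$-term} is a term in which every abstraction binds exactly $d$ occurrences of its variable. The closed ones are the $BCI(d)$-terms enumerated in \cite{BGGJ}. For $d\ge2$ they need not have a normal form, as $(\lambda x.xx)(\lambda x.xx)$ shows. For $p\in[0,1]$, we set
\begin{equation} \label{eq:defs}
  \Delta(p)=\sqrt{p^2+(1-p)^2},\qquad \mu(p)=\frac{1-p}{1+\Delta(p)},\qquad \nu(\mathrm{d}p)=\gamma p^{\gamma-1}\dd p\ \text{ with }\ \gamma=2+\frac1d,
\end{equation}
and
\begin{equation} \label{eq:constants}
  c_d=\int\mu\dd\nu,\qquad \sigma_d^2=\int\frac{\mu(1-\mu)}{\Delta}\dd\nu-\frac1d\left(\int\mu^2\dd\nu-c_d^2\right).
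\end{equation}
As $\mu\le1/2$ and $\Delta\le1$, we have $\sigma_d^2\ge c_d^2/d>0$.

\begin{thm} \label{thm:dup}
  Let $d\ge2$. With probability tending to $1$, a uniformly random closed $d$-term with $n$ abstractions is strongly normalizing, and all its reductions to normal form have the same length $R$. Moreover, $(R-c_dn)/(\sigma_d\sqrt n)\to\mathcal N(0,1)$ in distribution.
\end{thm}

A term is \tdef{affine} if every abstraction binds at most one occurrence. Only a vanishing proportion of the abstractions of a random affine term bind nothing \cite{BSZ}, but they change the answer completely.

\begin{thm} \label{thm:affine}
  For a uniformly random closed affine term with $s$ nodes, let $R^{\min}_s$ be the length of a shortest reduction to normal form, and $U_s$ the number of nodes of the normal form. With $\mathcal E$ an exponential variable of mean $1$, we have
  \[
    \left(\frac{R^{\min}_s}{(2s)^{1/3}},\ \frac{U_s}{(2s)^{2/3}}\right)\longrightarrow\left(\mathcal E,\sqrt{2\mathcal E}\right)\quad\text{in distribution.}
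  \]
\end{thm}

In other models, it is known that almost all terms are strongly normalizing when variables have size zero \cite{DGK}, and that almost all simply typed terms, with suitable bounded parameters, have a very long reduction \cite{AKST}. We know of no earlier limit law for the length of normalization of uniformly random $\lambda$-terms.

The idea is that all but about $\log n$ of the abstractions of a random term lie on one path, its \emph{spine}. Along the spine, $\beta$-reduction is a matching of parentheses, up to an error controlled by the other abstractions. The spine is generated by an explicit Markov chain, and locally it resembles a word with independent letters, in which the frequency $p$ of abstractions drifts from $1$ to $0$. The exact formula behind this chain is a form of the grafting decomposition of \cite{BGJ,BGGJ}. Terms with all their abstractions on one path were used by Bodini \cite{Bod-normal} to count normal terms, and a different Markov chain describes depths in \cite{Bod-depth}. Our passage from a Markov chain to a martingale is the classical method of the Poisson equation, in the spirit of Gordin's martingale approximation (see \cite{HH}).

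We define the spine in Section~\ref{sec:prelim} and relate it to reduction in Section~\ref{sec:red}. Its law is described in Section~\ref{sec:chain}. In Section~\ref{sec:frozen} we solve the model with independent letters, and in Section~\ref{sec:clt} we prove Theorems~\ref{thm:linear} and~\ref{thm:dup}. Section~\ref{sec:affine} deals with affine terms.

\section{Preliminaries} \label{sec:prelim}

We take terms up to renaming of bound variables and view them as trees. The leaves are the \tdef{atoms}, that is, the occurrences of variables. An \tdef{abstraction} $\lambda x.t$ is a unary node with \tdef{body} $t$. An \tdef{application} $t_1\,t_2$ is a binary node whose two \tdef{sides} are its \tdef{function} $t_1$ and its \tdef{argument} $t_2$. A \tdef{redex} is a sub-term $(\lambda x.t_1)\,t_2$, and a \tdef{step} contracts it to $t_1[x\leftarrow t_2]$. A term is \tdef{normal} if it has no redex, and \tdef{strongly normalizing} if it admits no infinite sequence of steps.

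The \tdef{linear} terms are the $1$-terms. In a linear term, a step removes exactly one application, one abstraction and one atom. Since the normal form is unique, $R(t)$ is well defined, and equals the number of abstractions removed during normalization.

Consider a downward path in a term. Its \tdef{word} has one letter for each node that the path leaves: $\lambda$ for an abstraction, $\la$ for an application left through its function, and $\lw$ for an application left through its argument. A node with letter $\lw$ is a \tdef{wall}. A letter, or its node, is \tdef{matched} if it disappears when factors $\la\lambda$ are deleted repeatedly. We may also read the word with a \tdef{counter} $H$ starting at $0$. A letter $\la$ increases $H$ by one, a letter $\lw$ resets it to $0$, and a letter $\lambda$ decreases it by one if it is positive. The matched letters $\lambda$ are those read when $H>0$.

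A \tdef{head path} is a maximal downward path without walls. It starts at the root or at an argument, and it ends at an atom. Matched pairs on head paths are familiar in $\lambda$-calculus, for instance as the prime redexes of Danos and Regnier \cite{DR}.

A term is \tdef{inert} if it has no abstraction. A \tdef{fork} is an application with no inert side.

\begin{defn} \label{defn:spine}
  Let $t$ be a term that is not inert. Starting from the root, as long as we stand on an application with an inert side, we move to its other side. These applications, with their inert sides, form the \tdef{first segment} of $t$, which may be empty. We then stand on an abstraction or a fork. In the first case we move to the body. In the second we move to the side with more abstractions, tossing a fair coin in case of a tie. This completes one \tdef{stage}, whose \tdef{type} is ``abstraction'' or ``fork of order $i$'', where $i$ is the number of abstractions in the side left behind. We perform stages until the current sub-term is inert. The path followed is the \tdef{spine} of $t$.
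\end{defn}

We denote by $M$ the number of matched letters $\lambda$ in the word of the spine, and by $K$ the number of abstractions outside the spine.

\section{Reduction along the spine} \label{sec:red}

A \tdef{block} is a maximal factor without walls of the word of the spine. It is \tdef{exposed} if it is preceded by a wall that is either the first fork of the spine or below this fork. Let $L$ be the largest number of abstractions in an exposed block, with $L=0$ if there is none.

\begin{prop} \label{prop:sandwich}
  For every closed linear term $t$, we have $M\le R(t)\le M+K(1+L)$.
\end{prop}
\begin{proof}
  The matched pairs can be contracted from the inside out, so $R(t)\ge M$. For the upper bound, fix a reduction to normal form, and identify the nodes that survive a step with the nodes of the new term. The definition of substitution gives the following fact.
  \begin{itemize}
  \item[$(*)$] If two nodes $x,y$ survive a step, and $y$ lies in the function (resp.\ argument, body) of $x$, then this remains true after the step. If $y$ was a child of $x$, it still is.
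  \end{itemize}

  Consider a block, and let $\alpha$ be the wall preceding it. We claim that, as long as $\alpha$ survives, the surviving nodes $x_1,\ldots,x_j$ of the block form, in their original order, the beginning of the head path starting at the argument of $\alpha$. If no wall precedes the block, the claim is that they always form the beginning of the head path starting at the root.

  Suppose that this holds before a step that does not remove $\alpha$. If the step removes no $x_i$, we apply $(*)$. Otherwise, as $x_1$ is not the function of an application, the application of the redex is some $x_i$. If $i<j$, the step deletes a factor $\la\lambda$ from the block, and $x_{i+2}$, if it exists, takes the place of $x_i$. If $i=j$, the step deletes a final letter $\la$. This proves the claim. Neither deletion changes whether a remaining $\lambda$ is matched. Hence an unmatched abstraction $z$ of the spine can be removed only if its block is preceded by a wall $\alpha$ that has been removed earlier.

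  Suppose that this happens. When $\alpha$ is removed, $z$ lies in its argument by $(*)$, while the abstraction removed with $\alpha$ is its function. By $(*)$ again, the surviving abstractions of the spine are totally ordered by ancestry. So the abstraction removed with $\alpha$ does not belong to the spine. Therefore at most $K$ blocks lose an unmatched abstraction.

  Such a block is exposed. Otherwise, for $\alpha$ and for each application above it, the side off the spine is inert. As long as this holds, $\alpha$ is not a redex, and each step either takes place in the argument of $\alpha$, or contracts a factor $\la\lambda$ above $\alpha$ and substitutes an inert term. So it holds forever, and $\alpha$ is never removed.

  The removed abstractions thus consist of at most $M$ matched ones of the spine, at most $KL$ unmatched ones of the spine, and at most $K$ others.
\end{proof}

With duplication, we use the following criterion instead.

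\begin{prop} \label{prop:tame}
  Let $t$ be a closed term in which no fork is matched on its head path. Then $t$ is strongly normalizing, all its reductions to normal form have the same length $R$, and $M\le R\le M+K$.
\end{prop}
\begin{proof}
  A matched application has an abstraction in its function, so the hypothesis says that all matched applications have inert arguments. A redex is a matched pair. Contracting it deletes a factor $\la\lambda$ from a head path and replaces some atoms by an inert term. Apart from this deletion, the step only appends letters $\la$ to some head paths, and creates or destroys head paths without $\lambda$. Hence the hypothesis is preserved, and the total number of matched pairs on head paths drops by exactly one. This number is zero exactly for normal terms, so $R$ is its initial value. Each block is the beginning of a head path, so the abstractions of the spine contribute $M$ to this value. The others contribute at most $K$.
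\end{proof}

\section{The spine of a random term as a Markov chain} \label{sec:chain}

We fix $d\ge1$ and put $b=2d+1$. Implicit constants may depend on $d$ and on the order of the moments considered. Let $\terms(m,k)$ be the set of $d$-terms with $m$ abstractions and $k$ free atoms, where free atoms carry no names. We set $T_m(u)=\sum_k|\terms(m,k)|u^k$ and $A_m=|\terms(m,0)|$. The only enumerative result that we need is
\begin{equation} \label{eq:count}
  A_m\sim C_1\,C_2^m\,m^{C_3}\,(m!)^d
\end{equation}
for some constants $C_1,C_2>0$ and $C_3$. It is proved in \cite{BGJ} for $d=1$ and in \cite{BGGJ} for $d\ge2$.

Inert terms are binary trees, and a segment is a sequence of inert terms, each placed on the left or on the right. Counted by atoms, they have generating functions
\[
  T_0(u)=\frac{1-\sqrt{1-4u}}2,\qquad B(u)=\frac1{1-2T_0(u)}=(1-4u)^{-1/2}.
\]

\begin{lem} \label{lem:gf}
  For $m\ge1$, we have
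  \[
    T_m=B\cdot\left(\frac{T_{m-1}^{(d)}}{d!}+\sum_{i=1}^{m-1}T_iT_{m-i}\right),
  \]
  and each summand in the parentheses is a constant multiple of $B^{bm-2}$. In particular, $T_m=A_mB^{bm-1}$. Furthermore, the generating function of segments without walls is at most $B^{1/2}$, coefficient by coefficient.
\end{lem}
\begin{proof}
  The equation describes the first stage, as an abstraction chooses $d$ free atoms of its body. The form of the summands follows by induction from $T_0'=B$ and $(B^e)'=2eB^{e+2}$. Segments without walls are counted by the Catalan series $1/(1-T_0)$. The ratio of its coefficients of index $g+1$ and $g$ is $\frac{4g+2}{g+2}$, which is at most the corresponding ratio $\frac{4g+1}{g+1}$ for $B^{1/2}$.
\end{proof}

We now follow the spine of a uniform element of $\terms(n,0)$. Whenever we pass an abstraction, we regard its atoms as free and forget their name. The \tdef{state} before a stage is the pair $(m,k)$ such that the current sub-term is in $\terms(m,k)$. Given the earlier stages, this sub-term is uniform in $\terms(m,k)$, because all bodies with $k$ free atoms come from the same number $\binom kd$ of abstractions. We thus obtain a Markov chain. As $m$ decreases strictly, each value of $m$ occurs at most once.

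When we discuss a single stage, probabilities are conditional on the earlier stages, and primes denote values after the stage. Let $g$ be the number of atoms in its segment, and put
\[
  N=bm+2k,\qquad p=\sqrt{bm/N},\qquad y=p^2(1+2g),\qquad S=(m-m')+p^2(N-N').
\]
In a stage of abstraction type, $m'=m-1$ and $k'=k-g+d$, so that $p^2(N-N')=y$. In every stage, $1+y\le S$. The chain starts with $p=1$ and ends with $m=0$ and $p=0$.

For $0<p\le1$, let $\Prob_p$ be the law giving each segment with $g$ atoms the probability $pu^g$, where $u=(1-p^2)/4$. This is a probability law, since $B(u)=1/p$.

\begin{prop} \label{prop:stage}
  The following hold uniformly in $m\ge1$ and $k\ge0$.
  \begin{enumerate}[label=(\roman*)]
  \item The type of the stage is independent of its segment, and its law does not depend on $k$. Given $g$, the segment is uniform. The law of $g$ is $\Bin(k,\xi)$, with $\xi$ of law $\Bet(\frac12,\frac{bm-2}2)$. In particular,
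    \[
      \E g=\frac k{bm-1},\qquad \E[g(g-1)]=O(k^2/m^2),\qquad \E y=1+O(1/m).
    \]
  \item For each integer $\rho\ge1$, we have $\E S^\rho=O(1)$ and $\E[S^\rho;\text{fork}]=O(m^{-d})$.
  \item The law of the segment is at total variation distance $O(1/m)$ from $\Prob_p$. Under $\Prob_p$, each moment of $y$ is bounded uniformly in $p$.
  \end{enumerate}
\end{prop}
\begin{proof}
  We have $[u^k]B^e=4^k\frac e2(\frac e2+1)\cdots(\frac e2+k-1)/k!$. Hence, in a uniform object counted by $[u^k]B^{e_1}B^{e_2}$, the number of atoms in the first factor has law $\Bin(k,\xi)$, with $\xi$ of law $\Bet(e_1/2,e_2/2)$. Together with Lemma~\ref{lem:gf}, this gives (i).

  For the same reason, given a fork of order $i$, the number $k-k'$ has law $\Bin(k,\xi)$ with $\xi$ of law $\Bet(\frac{bi}2,\frac{b(m-i)-1}2)$, and $N-N'=bi+2(k-k')$. For either type, with $i=m-m'$, we have $\E\xi^\rho=O((i/m)^\rho)$. The moment of order $\rho$ of $\Bin(k,\xi)$, given $\xi$, is $O(1+(k\xi)^\rho)$, and $p^2k\le bm/2$. So $\E[S^\rho\mid\text{type}]=O(i^\rho)$. By \eqref{eq:count}, a fork of order $i\le m/2$ has probability at most
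  \[
    \frac{2A_iA_{m-i}}{A_m}=O\left(i^{C_3}\binom mi^{-d}\right).
  \]
  Since $\binom mi\ge2^{i-1}m/i$, summing over $i$ gives (ii).

  For (iii), it suffices to compare the laws of $g$. Under $\Prob_p$, the probability generating function of $g$ is $p(1-(1-p^2)z)^{-1/2}$. So $g$ is Poisson with random mean $\Gamma(1-p^2)/p^2$, where $\Gamma$ has density proportional to $x^{-1/2}\ee^{-x}$. This bounds the moments of $y$. Put $\omega=bm/2$, so that $(1-p^2)/p^2=k/\omega$. The distance between $\Bin(k,\xi)$ and the Poisson law of mean $k\xi$ is at most $\xi$ \cite{BH}, and $\E\xi=O(1/m)$. It remains to compare $\omega\xi$ with $\Gamma$, a classical computation (compare \cite{DF}). The density of $\omega\xi$ is proportional to $x^{-1/2}(1-x/\omega)_+^{\omega-2}$. For $\omega\ge4$, treating $x\le\omega/2$ and $x>\omega/2$ separately, we find
  \[
    \left|(1-x/\omega)_+^{\omega-2}-\ee^{-x}\right|=O(\ee^{-x/4}/\omega).
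  \]
  The two laws are therefore at distance $O(1/m)$.
\end{proof}

We number the stages $j=0,\ldots,\tau-1$, and write $m_j,k_j,p_j,H_j$ for the values before stage $j$, where $H$ is the counter of the spine. Let $\mathcal G$ be the $\sigma$-field generated by the states, the types, and the numbers of atoms and of spine nodes in all the segments.

\begin{lem} \label{lem:coins}
  Given $\mathcal G$, the letters of the applications of the spine are independent and uniform in $\{\la,\lw\}$. In particular, $\Prob(H_j\ge h\mid\mathcal G)\le2^{-h}$. Moreover, $\E K^\rho=O(\log^\rho n)$ for each integer $\rho\ge1$.
\end{lem}
\begin{proof}
  The law of a stage is invariant under exchanging the two sides of any of its applications, and the later stages depend only on the new state. This gives the first claim. If $H_j\ge h$, then the last $h$ applications met have letter $\la$, which gives the second. Finally, write $K=\sum_mK_m$, where $K_m$ is the order of the fork ending a stage that starts with $m$ abstractions, and $K_m=0$ if there is no such stage. By Proposition~\ref{prop:stage}(ii), each moment of $K_m$, given $K_{m+1},\ldots,K_n$, is $O(1/m)$. We expand $K^\rho$ and take conditional expectations successively.
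\end{proof}

We can now show that $M$ accounts for almost all the steps of a random linear term.

\begin{prop} \label{prop:error}
  For $d=1$, we have $\E[R_n-M]=O(\log^3n)$ and $\E[(R_n-M)^2]=O(\sqrt n\log^4n)$.
\end{prop}
\begin{proof}
  We condition on the sequence of types, and number the abstractions of the spine $1,2,\ldots$ from the root. For $x,\ell\ge1$, we claim that the $\ell$ segments directly preceding the abstractions $x+1,\ldots,x+\ell$ all have no wall with probability at most
  \begin{equation} \label{eq:nowall}
    \exp\left(-\frac{\ell(x+\ell)}{12n}\right).
  \end{equation}
  Indeed, to count the terms with the given types, weighted by the coin tosses, we start from $T_0$ and go up the spine. We apply $f\mapsto Bf'$ for an abstraction, and a constant multiple of $f\mapsto BT_if$ for a fork of order $i$. At the end we set $u=0$. By Lemma~\ref{lem:gf}, we bound the count of terms without walls in the $\ell$ segments by replacing $B$ with $B^{1/2}$ in these $\ell$ stages. All the series after $T_0$ are monomials in $B$, with positive exponent at most $3n$, and a derivative multiplies the coefficient by twice the exponent. So an abstraction with $e$ of the $\ell$ segments below it contributes a factor at most $1-e/(6n)$ to the ratio of the two counts. The sum of these numbers $e$ is $x\ell+\ell(\ell-1)/2\ge\ell(x+\ell)/2$, which proves \eqref{eq:nowall}.

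  Hence, outside an event of probability at most $n^{-8}$, whenever the abstractions $x,\ldots,x+\ell$ lie in one block, we have $\ell(x+\ell)\le120\,n\log n$. If the spine has no fork, then $K=0$ and $R_n=M$. Otherwise, let $J$ be the number of abstractions above its first fork. In an exposed block we have $x>J$, so $1+L=O(n\log n/\max(J,\sqrt n))$.

  For $j\le n/2$, the stage following $j$ stages of abstraction type has $m\ge n/2$. Applying Proposition~\ref{prop:stage}(ii) to it, and the argument of Lemma~\ref{lem:coins} to the later stages, we get $\E[K^\rho;J=j]=O(n^{-1}\log^\rho n)$. By Proposition~\ref{prop:sandwich} and $R_n\le n$, we have for $\rho=1,2$
  \[
    \E[(R_n-M)^\rho]=O\left(\log^{2\rho}n\left(1+\frac1n\sum_{j\le n/2}\frac{n^\rho}{\max(j,\sqrt n)^\rho}\right)+n^{\rho-8}\right),
  \]
  where the summand $1$ accounts for $J>n/2$. Both bounds follow.
\end{proof}

\section{Matching in a word with independent letters} \label{sec:frozen}

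In this section $p\in(0,1]$ is fixed, and a stage consists of a segment of law $\Prob_p$ followed by an abstraction. We put $q=(1-p)/2=T_0((1-p^2)/4)$. The word of a stage is then obtained by drawing independent letters $\lambda,\la,\lw$ with probabilities $p,q,q$, up to the first $\lambda$. The counter goes from $H$ to $H'$, and we let $I$ be the indicator that the final $\lambda$ is matched.

Note that $\Delta=\sqrt{1-4pq}$. We define
\[
  r=\frac{2p}{1+\Delta},\qquad h_p(H)=r+r^2+\cdots+r^H.
\]
Then $r=p+qr^2$ and $p\mu=qr=T_0(pq)=(1-\Delta)/2$. The functions $r$ and $\mu$ are smooth on $[0,1]$, with $r(0)=0$, $r(1)=1$, and $r<1$ for $p<1$. One may think of $h_p(H)$ as the expected number of the $H$ pending letters $\la$ that will be matched.

\begin{lem} \label{lem:poisson}
  For every $H\ge0$, we have $\E_p[I+h_p(H')-h_p(H)]=\mu(p)$.
\end{lem}
\begin{proof}
  Reading one letter changes the number of matches plus $h_p(H)$ by
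  \[
    p(1-r^H)+qr^{H+1}-qh_p(H)
  \]
  on average. This is $qr$ for $H=0$. Passing from $H$ to $H+1$ adds $r^H(p+qr^2-r)=0$, so it is $qr$ for all $H$. A stage has a geometric number of letters, of mean $1/p$, and optional stopping gives $qr/p=\mu$.
\end{proof}

For a continuous function $f$ on $[0,1]$, we set $\hat f(p)=\int f(px)\,\nu(\mathrm dx)$. If $f$ is smooth, then so is $\hat f$, and
\begin{equation} \label{eq:hat}
  p\hat f'(p)=\gamma\,(f(p)-\hat f(p)).
\end{equation}
We have $\hat\mu(1)=c_d$. We put $\kappa=(\mu-\hat\mu)/(2d)$, and define
\begin{equation} \label{eq:Z}
  Z=I+h_p(H')-h_p(H)-\mu(p)+\kappa(p)(y-1),\qquad v(p,H)=\E_pZ^2.
\end{equation}
The last summand of $Z$ will account for the influence of a segment on the later values of $p$. As $\E_py=1$, we have $\E_pZ=0$.

Let $\Pi_p$ be the transition kernel from $H$ to $H'$, and suppose that $p<1$. Then $h_p$ and $v(p,\cdot)$ are bounded. With probability $q$ the first letter is a wall, which erases the counter. Hence there is a number $\bar v(p)$ such that
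\begin{equation} \label{eq:doeblin}
  \left\|\Pi_p^jv(p,\cdot)-\bar v(p)\right\|_\infty\le2(1-q)^j\,\|v(p,\cdot)\|_\infty\qquad\text{for all }j\ge0.
\end{equation}

\begin{prop} \label{prop:variance}
  For $0<p<1$, we have
  \begin{equation} \label{eq:vbar}
    \bar v(p)=\frac{\mu(1-\mu)}\Delta+2(1-p^2)\,\kappa\,(\kappa-p\mu').
  \end{equation}
  In particular, $\bar v$ extends continuously to $[0,1]$. Moreover, $\int\bar v\dd\nu=\sigma_d^2$.
\end{prop}
\begin{proof}
  Run $j$ stages from $H=0$, and let $\Sigma_j$ be the sum of $I+2\kappa p^2g$ over these stages. The sum of the variables $Z$ is a martingale, with variance $j\bar v(p)+O(1)$ by \eqref{eq:doeblin}. It differs from $\Sigma_j$ by a deterministic quantity and a bounded one. So $\bar v(p)=\lim\Var(\Sigma_j)/j$.

  Give weight $x$ to each letter $\lambda$, weight $Q$ to each letter $\la$ or $\lw$, and an extra weight $\ee^\theta$ to each matched pair. Put $z=xQ\ee^\theta$. Fully matched words have generating function $D=1+zD^2$, so $zD=T_0(z)$. In a word without walls, the unmatched letters form a word in $\lambda^*\la^*$ and are separated by fully matched words. Such words thus have generating function
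  \[
    W=\frac{D}{(1-xD)(1-QD)}=\frac1{1-x-Q-(1-\ee^{-\theta})T_0(z)}.
  \]
  All words have generating function $1/(W^{-1}-Q)$, and we multiply it by $1-2Q$ to keep those that are empty or end with $\lambda$. We now choose
  \[
    P=P(\theta)=\sqrt{1-(1-p^2)\ee^{2\kappa p^2\theta}},\qquad Q=\frac{1-P}2,
  \]
  which gives each atom the extra weight $\ee^{2\kappa p^2\theta}$. We obtain
  \[
    \sum_{j\ge0}(x/p)^j\,\E_p\ee^{\theta\Sigma_j}=\frac P{P-x-(1-\ee^{-\theta})T_0(xQ\ee^\theta)}.
  \]
  As $pq\le1/8$, for complex $\theta$ near $0$ the right-hand side is meromorphic on $|x|\le3p/2$, with a single simple pole $x(\theta)$, and $x(0)=p$. By the residue theorem, $\log\E_p\ee^{\theta\Sigma_j}=j\log(p/x(\theta))+O(1)$ uniformly near $\theta=0$. By Cauchy's estimate, $\bar v(p)=-(\log x)''(0)$.

  Write $x=P\cdot(1-(1-\ee^{-\theta})F)$, where $F(\theta)=T_0(xQ\ee^\theta)/P$ and $F(0)=\mu$. Then
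  \[
    \bar v(p)=-(\log P)''(0)+2F'(0)-\mu+\mu^2.
  \]
  Direct differentiation gives $P'(0)=-\kappa p(1-p^2)$ and $-(\log P)''(0)=2\kappa^2(1-p^2)$. Furthermore, we have $xQ\ee^\theta=PQ\,(1+(1-\mu)\theta+O(\theta^2))$, $T_0(PQ)/P=\mu(P)$ and $T_0'(pq)=1/\Delta$. Hence $F'(0)=\mu'P'(0)+q(1-\mu)/\Delta$. As $2q/\Delta-\mu=\mu/\Delta$, we get \eqref{eq:vbar}.

  For the integral, put $\psi=\mu-\hat\mu=2d\kappa$. By \eqref{eq:hat}, $p\hat\mu'=\gamma\psi$ and $p\psi'=p\mu'-\gamma\psi$. With $\gamma=2+1/d$, this gives
  \begin{align*}
    \gamma p^{\gamma-1}\left(2(1-p^2)\kappa(\kappa-p\mu')+\frac{\psi^2}d\right)&=-\frac\gamma{2d}\left(p^\gamma(1-p^2)\psi^2\right)',\\
    \gamma p^{\gamma-1}(\mu^2-\psi^2)&=\left(p^\gamma\hat\mu^2\right)'.
  \end{align*}
  By the first identity, the second summand of \eqref{eq:vbar} has $\nu$-integral $-\frac1d\int\psi^2\dd\nu$. By the second, $\int\psi^2\dd\nu=\int\mu^2\dd\nu-c_d^2$. This is \eqref{eq:constants}.
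\end{proof}

\section{Gaussian law for the number of steps} \label{sec:clt}

We return to the Markov chain of Section~\ref{sec:chain}. For a smooth function $f$ on $[0,1]$ and a stage, we put
\[
  \nabla f=f(p)+m'\hat f(p')-m\hat f(p).
\]

\begin{lem} \label{lem:taylor}
  In every stage, $|p'-p|=O(S/m)$ and $\nabla f=O(S)$. In a stage of abstraction type,
  \[
    \nabla f=\frac{f(p)-\hat f(p)}{2d}\,(y-1)+O(S^2/m).
  \]
\end{lem}
\begin{proof}
  If $S>m/2$, the claims follow from $|p'-p|\le1$, $\nabla f=O(m)$ and $y\le S$. Otherwise, put $i=m-m'$ and $Y=p^2(N-N')$, so that $S=i+Y$. We have
  \[
    p'=p\sqrt{\frac{1-i/m}{1-Y/(bm)}}=p\left(1+\frac{Y/b-i}{2m}+O(S^2/m^2)\right).
  \]
  By Taylor's formula and \eqref{eq:hat},
  \[
    \nabla f=f(p)-i\hat f(p)+\frac\gamma2\,(f(p)-\hat f(p))\,(Y/b-i)+O(S^2/m).
  \]
  For an abstraction, we substitute $i=1$, $Y=y$ and $\gamma=b/d$.
\end{proof}

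Let $I$ now indicate that the stage ends with a matched abstraction, and set
\[
  X=I+\left(m'\hat\mu(p')+h_{p'}(H')\right)-\left(m\hat\mu(p)+h_p(H)\right).
\]
The quantity $m\hat\mu(p)+h_p(H)$ equals $c_dn$ at the start and $0$ at the end. Writing $X_j$ for the value of $X$ in stage $j$, we thus have
\begin{equation} \label{eq:telescope}
  M-c_dn=\sum_{j<\tau}X_j.
\end{equation}

\begin{lem} \label{lem:increment}
  Given the earlier stages, we have
  \[
    \E X=O\left(\frac{(1+H)^2}m\right),\qquad \E X^2=v(p,H)+O\left(\frac{(1+H)^4}{\sqrt m}\right),\qquad \E X^4=O((1+H)^8).
  \]
  Moreover, $v(p,H)=O((1+H)^2)$ uniformly in $p$.
\end{lem}
\begin{proof}
  We evaluate $Z$ from \eqref{eq:Z} on the actual segment, as if an abstraction followed it. Let $\eta$ be the number of letters $\la$ of the segment that have no wall after them in the segment. The new counter, in both $X$ and $Z$, is at most $H+\eta+1$. By the symmetry used in Lemma~\ref{lem:coins}, we have $\eta\ge h$ with probability at most $2^{-h}$, given $g$, the type and the new state. The same holds under $\Prob_p$ given $g$. As $0\le h_p(H)\le H$, Proposition~\ref{prop:stage} shows that $Z$ has fourth moment $O((1+H)^4)$, both for the actual segment and under $\Prob_p$. This gives the bound on $v$.

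  We have $\partial_ph_p(H)=O(H^2)$. By Lemma~\ref{lem:taylor} with $f=\mu$, the difference $X-Z$ is $O((1+H+\eta)^2S^2/m)$ for an abstraction, and $O(S+H+\eta)$ for a fork. By Proposition~\ref{prop:stage}(ii),
  \begin{equation} \label{eq:XZ}
    \E|X-Z|^\rho=O\left((1+H)^{2\rho}/m\right)\qquad\text{for }\rho=1,2,4.
  \end{equation}

  Given $g$, the mean of $Z-\kappa(y-1)$ is $O(1+H)$, and is the same function of $g$ under both laws. By Proposition~\ref{prop:stage}(iii) and Lemma~\ref{lem:poisson}, the mean of $Z-\kappa(y-1)$ is $O((1+H)/m)$. Since $\E y=1+O(1/m)$, so is $\E Z$. Finally, we couple the two laws of the segment so that they differ with probability $O(1/m)$. The Cauchy--Schwarz inequality then gives $\E Z^2=v(p,H)+O((1+H)^2/\sqrt m)$. We conclude by \eqref{eq:XZ}.
\end{proof}

\begin{lem} \label{lem:average}
  As $n\to\infty$, we have $\frac1n\sum_{j<\tau}v(p_j,H_j)\to\sigma_d^2$ in $L^1$.
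\end{lem}
\begin{proof}
  Let $f$ be smooth. By Lemma~\ref{lem:taylor} and Proposition~\ref{prop:stage}, $\nabla f$ has conditional mean $O(1/m)$ and bounded conditional second moment. Its sum over all stages is $\sum_jf(p_j)-n\hat f(1)$, which therefore has $L^2$ norm $O(\sqrt n)$. By uniform approximation and $\tau\le n$,
  \begin{equation} \label{eq:fluid}
    \frac1n\sum_{j<\tau}f(p_j)\to\int f\dd\nu\quad\text{in $L^1$, for every continuous $f$.}
  \end{equation}
  By Proposition~\ref{prop:variance}, it remains to show that $\sum_j(v(p_j,H_j)-\bar v(p_j))$ is $o(n)$ in $L^1$.

  Let $\chi:[0,1]\to[0,1]$ be continuous with compact support in $(0,1)$, and put
  \[
    G_p=\chi(p)\sum_{j\ge0}\left(\Pi_p^jv(p,\cdot)-\bar v(p)\right),\qquad\text{so that}\qquad G_p-\Pi_pG_p=\chi(p)\,(v(p,\cdot)-\bar v(p)).
  \]
  On the support of $\chi$, the numbers $p$, $q$ and $1-r$ are bounded away from $0$. So $v(p,\cdot)$ and $\Pi_p$ depend continuously on $p$ there, for the supremum norm and the associated operator norm. The series converges uniformly by \eqref{eq:doeblin}. Hence $p\mapsto G_p$ is bounded and uniformly continuous on $[0,1]$ for the supremum norm.

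  In a stage, $\E|p'-p|=O(1/m)$, and the law of $H'$ is at distance $O(1/m)$ from $\Pi_p(H,\cdot)$. So $\E\,G_{p'}(H')-\Pi_pG_p(H)$ tends to $0$ as $m\to\infty$, uniformly in $k$ and $H$. It follows that
  \[
    \sum_{j<\tau}\chi(p_j)\left(v(p_j,H_j)-\bar v(p_j)\right)=\sum_{j<\tau}\left(G_{p_j}(H_j)-\E[G_{p_{j+1}}(H_{j+1})\mid\text{stages}<j]\right)+o(n).
  \]
  The last sum is a bounded telescoping sum plus a martingale with bounded increments, so it is $O(\sqrt n)$ in $L^2$. For the remaining part, we condition on $\mathcal G$ and use Lemma~\ref{lem:coins} and the bound on $v$ in Lemma~\ref{lem:increment}:
  \[
    \E\sum_{j<\tau}(1-\chi(p_j))\,|v(p_j,H_j)-\bar v(p_j)|\le C\,\E\sum_{j<\tau}(1-\chi(p_j)),
  \]
  with $C$ independent of $\chi$. By \eqref{eq:fluid}, the right-hand side divided by $n$ tends to $C\int(1-\chi)\dd\nu$, which can be made arbitrarily small.
\end{proof}

\begin{prop} \label{prop:clt}
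  For every $d\ge1$, we have $\E M=c_dn+O(\log n)$ and $\Var M\sim\sigma_d^2n$, and $(M-c_dn)/(\sigma_d\sqrt n)\to\mathcal N(0,1)$ in distribution.
\end{prop}
\begin{proof}
  Let $\delta_j$ be the mean of $X_j$ given the earlier stages, and put $X_j=\delta_j=0$ for $\tau\le j<n$. The numbers $m_j$ are distinct and $\mathcal G$-measurable, and the moments of $H_j$ given $\mathcal G$ are bounded. By Lemma~\ref{lem:increment} and Minkowski's inequality given $\mathcal G$, the sum $\sum_j|\delta_j|$ has $L^2$ norm $O(\log n)$.

  In the same way, the sum of the conditional variances of the martingale differences $X_j-\delta_j$ differs from $\sum_jv(p_j,H_j)$ by $O(\sqrt n)$ in $L^1$. By Lemma~\ref{lem:average}, it is $\sigma_d^2n+o(n)$ in $L^1$. These differences have bounded fourth moments, which implies the Lindeberg condition. By the martingale central limit theorem \cite[Corollary~3.1]{HH}, $n^{-1/2}\sum_j(X_j-\delta_j)$ converges to $\mathcal N(0,\sigma_d^2)$. Its mean is $0$ and its variance tends to $\sigma_d^2$. We conclude by \eqref{eq:telescope}.
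\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
  By Proposition~\ref{prop:error}, $R_n-M$ has mean $O(\log^3n)$ and $L^2$ norm $o(\sqrt n)$. By Proposition~\ref{prop:clt}, it only remains to evaluate \eqref{eq:constants} for $\nu(\mathrm dp)=3p^2\dd p$. We have $p\mu=(1-\Delta)/2$, and
  \[
    \int_0^1\Delta\dd p=\frac12+\frac{\sqrt2}4\log(1+\sqrt2),\qquad\int_0^1\Delta^2\dd p=\frac23.
  \]
  As $\Delta(p)=\Delta(1-p)$, a factor $p$ multiplying a function of $\Delta$ may be replaced by $1/2$ under the integral. Therefore
  \begin{align*}
    c_1&=\frac32\int_0^1p(1-\Delta)\dd p=\frac34\int_0^1(1-\Delta)\dd p=c,\\
    \int\mu^2\dd\nu&=\frac34\int_0^1(1-\Delta)^2\dd p=2c-\frac14,\\
    \int\frac{\mu(1-\mu)}\Delta\dd\nu&=\frac34\int_0^1\frac{(1-\Delta)-(1-\Delta)^2}\Delta\dd p=c.
  \end{align*}
  Hence $\sigma_1^2=c-(2c-\frac14-c^2)=(\frac12-c)^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dup}]
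  By Propositions~\ref{prop:tame} and~\ref{prop:clt} and the bound on $K$ in Lemma~\ref{lem:coins}, it suffices to show that, with probability tending to $1$, no fork is matched on its head path.

  We say that a term is \tdef{guarded} if it is inert, or if its first segment contains a wall and the children of the abstraction or fork that follows are guarded. The head path starting at the root of a guarded term meets no abstraction. So no fork of a guarded term is matched.

  For fixed $m$, a uniform element of $\terms(m,k)$ is guarded with probability tending to $1$ as $k\to\infty$. We prove this by induction on $m$, the case $m=0$ being trivial. By Lemma~\ref{lem:gf}, the first segment has no wall with probability at most $[u^k]B^{bm-3/2}/[u^k]B^{bm-1}$, which tends to $0$. Each child of the next node has fewer abstractions and is uniform given its parameters. Its number of free atoms is at least a variable $\Bin(k,\xi)$, where $\xi$ has one of finitely many beta laws, so it tends to infinity in probability. The induction hypothesis thus applies.

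  Now fix $m_*\ge1$. As $d\ge2$, by Proposition~\ref{prop:stage}(ii), all the stages with $m>m_*$ are of abstraction type with probability $1-O(1/m_*)$. We condition on this event. Then all forks lie in the sub-term reached when $m=m_*$, and it is enough to show that its number $k_*$ of free atoms tends to infinity in probability.

  By Proposition~\ref{prop:stage}(i), the chain follows the rule $k'=\Bin(k,1-\xi_m)+d$, with independent variables $\xi_m$ of law $\Bet(\frac12,\frac{bm-2}2)$. Given these variables, $k_*$ is a sum of independent Bernoulli variables, with mean
  \[
    d\sum_{j=m_*}^{n-1}\ \prod_{m_*<m\le j}(1-\xi_m).
  \]
  Since $\E\xi_m=1/(bm-1)$ and $\E\xi_m^2=O(m^{-2})$, the series $\sum(\xi_m-\frac1{bm})$ and $\sum\xi_m^2$ converge almost surely. So the product is almost surely asymptotic to a positive multiple of $j^{-1/b}$, and the mean tends to infinity with $n$. Hence $k_*\to\infty$ in probability. We finish by letting $m_*\to\infty$.
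\end{proof}

We give two consequences for linear terms. The \tdef{diagram} of a closed term is the graph obtained from its tree by merging each atom with the abstraction that binds it. As in \cite{Fang}, the term is \tdef{2-connected} if its diagram has no bridge. It is \tdef{3-connected} if moreover no two edges disconnect the diagram, except the two edges at the root. We do not require planarity or normality here.

\begin{coro} \label{coro:conn}
  For a uniformly random 2-connected, or 3-connected, closed linear term $t$ with $n$ variables, we have $\E|R(t)-cn|=O(\sqrt n)$.
\end{coro}
\begin{proof}
  Smoothing out the root of the diagram of a uniform closed linear term gives the graph of a uniform rooted cubic map with $2n-2$ vertices \cite{BGJ,Zei}. This is the cubic pairing model conditioned to be connected. It is simple and 3-connected with probability tending to $\ee^{-2}$ (see \cite{Wor}). We are thus conditioning on an event of probability bounded away from $0$, and $\E|R_n-cn|=O(\sqrt n)$ by Theorem~\ref{thm:linear}.
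\end{proof}

A \tdef{round} of parallel reduction contracts all the redexes present at its beginning.

\begin{coro} \label{coro:parallel}
  A uniformly random closed linear term with $n$ variables reaches its normal form after $O(\log^3n)$ rounds on average.
\end{coro}
\begin{proof}
  Let $\ell$ be the largest number of letters $\la$ in a block. As there are fewer than $n$ applications, Lemma~\ref{lem:coins} gives $\Prob(\ell\ge h)\le n2^{-h}$, so $\E\ell=O(\log n)$. Consider a maximal factor of matched letters of the spine. It contains the function child of each of its applications and the parent of each of its abstractions. So a step can only affect it by deleting a factor $\la\lambda$, which preserves this property, and each round deletes at least one until it is empty. After $\ell$ rounds, the $M$ matched pairs have been contracted, and at most $R_n-M$ steps remain. We conclude by Proposition~\ref{prop:error}.
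\end{proof}

\begin{rmk}
  We have $\mu=T_0(pq)/p=q+pq^2+2p^2q^3+\cdots$, where the $j$-th term counts matched pairs enclosing $j-1$ other pairs. For $d=1$, the first two terms have $\nu$-integrals $1/8$ and $1/80$. Their sum is the lower bound $11/80$ of \cite{Singh}.
\end{rmk}

\section{Collapse of random affine terms} \label{sec:affine}

An abstraction is \tdef{vacuous} if it binds no atom. Deleting the vacuous abstractions of a uniform closed affine term $t$ with $s$ nodes leaves a closed linear term $t_0$. Given the number $V$ of vacuous abstractions, $t_0$ is uniform with $3n-1=s-V$ nodes. Independently, the numbers of vacuous abstractions that its nodes \tdef{receive} directly above them form a uniform weak composition of $V$ into $3n-1$ parts.

We put $\eps=(2s)^{-1/3}$. It is proved in \cite{BSZ} that $V$ is asymptotically Gaussian with mean and variance asymptotic to $(2s)^{2/3}/2=\eps s$. We only use that $V/(\eps s)\to1$ in probability. The collapse comes from a wall whose function receives a vacuous abstraction, as it erases all the spine below it.

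\begin{proof}[Proof of Theorem~\ref{thm:affine}]
  We may condition on a sequence of values $V\sim\eps s$, so that $6n\sim\eps^{-3}$. A given node receives $O(\eps)$ vacuous abstractions on average. The probability that it receives at least two, or that two given nodes both receive some, is $O(\eps^2)$. For fixed $z>0$, the probability that $\lfloor z/\eps\rfloor$ given nodes receive none is
  \begin{equation} \label{eq:exp}
    \prod_{i=1}^{\lfloor z/\eps\rfloor}\frac{3n-1-i}{3n-1-i+V}\longrightarrow\ee^{-z}.
  \end{equation}

  Fix $x>0$, and call \tdef{window} the first $\lfloor x\eps^{-2}\rfloor$ stages of $t_0$. The window has no fork with probability $1-O(\eps)$, and we condition on this event. In the window, we then have $m_j=n-j$ and $k_j=j-\sum_{i<j}g_i$. By Proposition~\ref{prop:stage}(i), $g_j$ has conditional mean $k_j/(3m_j-1)=O(\eps)$, and $g_j(g_j-1)$ has conditional mean $O(\eps^2)$. So the segments of the window have $O(1/\eps)$ nodes in total on average, and those with $g\ge2$ have $O(1)$. The other non-empty segments, which we call \tdef{short}, consist of one application and one atom.

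  For $w\le x$, the sum of the $g_j$ over $j<w\eps^{-2}$ differs from the sum of their conditional means by a martingale of variance $O(1/\eps)$. As $j-k_j$ has mean $O(1/\eps)$, the sum of the conditional means is $(w\eps^{-2})^2/(6n)+O(1)$ in $L^1$, and $(w\eps^{-2})^2/(6n)\sim w^2/\eps$. Together with Lemma~\ref{lem:coins}, this gives the following.
  \begin{itemize}
  \item[$(**)$] The number of short segments with letter $\la$ among the first $w\eps^{-2}$ stages, multiplied by $\eps$, tends to $w^2/2$ in probability. The same holds for the letter $\lw$. By monotonicity, the convergence is uniform in $w\in[0,x]$.
  \end{itemize}

  A short segment is \tdef{active} if its atom receives a vacuous abstraction. With probability tending to $1$, the following hold in the window:
  \begin{enumerate}[label=(\alph*)]
  \item no node of a segment with $g\ge2$ receives a vacuous abstraction, and no atom of a short segment receives two;
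  \item the abstraction of $t_0$ following an active segment receives no vacuous abstraction;
  \item the atom bound by this abstraction lies in no segment of the window.
  \end{enumerate}
  Indeed, the expected number of violations of (a) and (b) is $O(\eps)$. For (c), the atom bound by an abstraction is uniform among the free atoms of its body. It stays uniform among the free atoms of the current sub-term until it falls into a segment, which happens in each stage with probability $\E g/k=1/(3m-1)$. So it falls into a segment of the window with probability $O(\eps^{-2}/n)=O(\eps)$, while the expected number of active segments is $O(1)$.

  Let $\alpha$ be the first wall of the window that belongs to an active segment. By \eqref{eq:exp} and $(**)$, it exists with probability tending to $1-\ee^{-x^2/2}$. Its rank among the walls of short segments, multiplied by $\eps$, converges in law to $\mathcal E$ on the range $[0,x^2/2)$.

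  Suppose that $\alpha$ exists and that (a), (b) and (c) hold. Let $\pi$ be the path in $t$ from the root to $\alpha$, and $M_\pi$ the number of matched pairs in its word. The node $\alpha$ is a redex $(\lambda z.t_1)\,t_2$, with $t_1$ inert and $\lambda z$ vacuous. Every side hanging off $\pi$ is inert, with one kind of exception: a vacuous abstraction with inert body may be the argument of a redex on $\pi$ whose variable does not occur outside $t_2$. This description is preserved by steps in $t_2$ and by the contraction of factors $\la\lambda$ of $\pi$. The only other possible step contracts $\alpha$, which puts the inert term $t_1$ at the end of $\pi$ and erases $t_2$.

  In particular, the walls of $\pi$ never become redexes, so no node of $\pi$, including $\alpha$, is ever erased as part of an argument. Every reduction to normal form must therefore contract $\alpha$ and the $M_\pi$ matched pairs. These steps also suffice, so $R^{\min}_s=M_\pi+1$.

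  Each letter $\la$ of a short segment is followed by an abstraction. So $M_\pi$ is the number of short segments with letter $\la$ above $\alpha$, up to an error of mean $O(1)$. Outside $t_2$, the term $t$ has one abstraction of $t_0$ for each stage above $\alpha$, and $O(1/\eps)$ other nodes on average. The reduction removes only $M_\pi$ abstractions of $\pi$. So $U_s$ is the number of stages above $\alpha$, up to an error of mean $O(1/\eps)$. By $(**)$, both $\eps R^{\min}_s$ and $(\eps^2U_s)^2/2$ differ from $\eps$ times the rank of $\alpha$ by a quantity tending to $0$ in probability. Letting $x\to\infty$ completes the proof.
\end{proof}

\begin{rmk}
  Our results concern terms of unrestricted genus. They rest on the factorial growth \eqref{eq:count}, which makes forks rare. Planar terms have exponential growth, so our argument does not apply to them, and the normalization time of a random planar linear term remains open.
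\end{rmk}

\end{document}
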